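\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tst}{t_{\mathrm{st}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The Exit Law of Traveling Waves on All Timescales\\ in the Stochastic Nagumo Equation}
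\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the probability that a Nagumo front, forced by multiplicative noise of strength $\sigma$, leaves an orbital $\eta$-neighborhood before time $T$. Hamster and Hupkes bounded this probability from above. We compute it, prefactor included, with a relative error of order $(\sigma^2/\eta)^{1/5}$. The error is uniform in $T\ge2$, in small $\eta$ and in the initial condition, and no non-degeneracy of the optimal exit paths is assumed. A single formula therefore covers the initial transient, the exponential limit law and an Eyring--Kramers law for the lifetime of the front.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic Nagumo equation
\begin{equation}\label{spde}
dU=[\rho\,\partial_{xx}U+f(U)]\,dt+\sigma g(U)\,dW^Q_t,\qquad x\in\R,
\end{equation}
with $\rho>0$, $0<a<1$ and
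\[
f(u)=u(1-u)(u-a),\qquad g(u)=u(1-u)\chi(u).
\]
The smooth cut-off $\chi$ equals one near $[0,1]$, and $W^Q$ is a cylindrical Wiener process with covariance $Qv=e^{-x^2}*v$. For $\sigma=0$ there is a traveling front with speed $c_0$ and profile $\Phi_0(x)=\frac12\big(1-\tanh(x/\sqrt{8\rho})\big)$.

Hamster and Hupkes \cite{HH1,HH2} constructed profiles $\Phi_\sigma=\Phi_0+O(\sigma^2)$ and a stochastic phase $\Gamma$ that follows the front. They measure the perturbation $V(t)=U(\cdot+\Gamma(t),t)-\Phi_\sigma$ through
\begin{equation}
N(t)=\|V(t)\|_{L^2}^2+\int_0^te^{-\e(t-s)}\|V(s)\|_{H^1}^2\,ds,\qquad
\tst(\eta)=\inf\{t\ge0:N(t)>\eta\}.
\end{equation}
The main theorem of \cite{HH3} states that
\begin{equation}\label{old}
\P(\tst(\eta)<T)\le 2T\exp\Big[-\frac{\kappa\eta}{\sigma(\sigma+\sqrt\eta)}\Big],\qquad T\ge2,
\end{equation}
for small $\e,\eta,\sigma$ and some $\kappa>0$, provided that $\|U(0)-\Phi_\sigma\|_{H^1}^2<\kappa\eta$.

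We replace this inequality by an asymptotic identity, for the same stopping time and the same range of $T$. The small parameter is
\[
h=\sigma/\sqrt\eta .
\]
Let $\mu_t$ be the largest value of $N(t)$ that the linearized equation can reach from zero when $\sigma\dot W^Q$ is replaced by a control of norm one. In \S\ref{s:opt} we fix a time $t_*\in(0,1)$ and construct, for $t_*\le t\le\infty$, the rate
\begin{equation}\label{rate}
\lambda(t)=\Big(\frac{\eta}{2\pi\sigma^2}\Big)^{m_t/2}\int_{\bS_t}A(t,\theta)\exp\Big[-\frac{\eta\,E(t,\theta)}{\sigma^2}\Big]\,d\theta .
\end{equation}
Here $\bS_t$ is a set of nearly optimal directions in the unit sphere of a space of bounded dimension $m_t$. The exponent $E$ is the action of a deterministic path, and the amplitude $A$ is given by the determinant formula \eqref{amp}. Both depend on $\eta$ and $V(0)$, but not otherwise on $\sigma$. They satisfy
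\[
C^{-1}\le A\le C,\qquad \min_\theta E(t,\theta)=\frac1{2\mu_t}+O\big(\sqrt\eta+\|V(0)\|_{H^1}/\sqrt\eta\big).
\]
The rate $\lambda(\infty)$ does not depend on $V(0)$.

\begin{thm}\label{main}
Fix $a\in(0,1)$, $\rho>0$ and $\e>0$. There are constants $\delta_\eta,\delta_h,\kappa,C>0$ with the following property. Let $0<\eta<\delta_\eta$ and $0<h<\delta_h$, and let $U(0)\in\Phi_0+H^1$ satisfy $\|U(0)-\Phi_\sigma\|^2_{H^1}<\kappa\eta$. Then for every $T\ge2$ we have
\begin{equation}\label{new}
\P(\tst(\eta)<T)=1-\exp\Big[-(1+\vartheta)\int_{t_*}^T\lambda(t)\,dt\Big]\qquad\text{with}\quad|\vartheta|\le Ch^{2/5}.
\end{equation}
Moreover, $|\lambda(t)/\lambda(\infty)-1|\le Ch^{2/5}$ for all $t\ge1+(\ln h)^2$.
\end{thm}

Dropping $\vartheta$ changes the right-hand side of \eqref{new} by a factor $1+O(h^{2/5})$. The theorem thus controls the \emph{relative} error, also when the probability is exponentially small. It implies \eqref{old} with the exponent $-\kappa\eta/\sigma^2$, since that bound is trivial for $h\ge\delta_h$ once $\kappa\le\delta_h^2$. For the lifetime of the front we obtain the following, where $m=m_\infty$.

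\begin{cor}\label{cor}
Consider the setting of Theorem \ref{main}.
\begin{itemize}
\item[(i)] We have $\E\,\tst(\eta)=(1+O(h^{2/5}))/\lambda(\infty)$, and $\lambda(\infty)\tst(\eta)$ converges in law to a standard exponential variable as $h\to0$.
\item[(ii)] For each fixed $\eta$ there are $C_\eta>0$, a rational $\varkappa\in[1,m]$ and an integer $l\ge0$ such that
\[
\E\,\tst(\eta)\sim C_\eta\,\sigma^{\varkappa}|\ln\sigma|^{-l}\exp\big[\eta\min_\theta E(\infty,\theta)/\sigma^2\big]\qquad(\sigma\to0).
\]
\item[(iii)] If $a=\frac12$, $\rho\ge1$ and $\e$ is small, then $m=1$, $\varkappa=1$ and $l=0$.
\end{itemize}
\end{cor}

\paragraph{Stochastic waves}
The removal of the term $\sqrt\eta$ from \eqref{old} was announced in \cite{HH3}. Exponents of order $\sigma^{-2}$ have since been obtained in related frameworks by MacLaurin \cite{Mac} and van Winden \cite{vW}. Van den Bosch and Hupkes \cite{BH1,BH2} treated planar waves, and corrections to the speed and shape of the wave are studied in \cite{BHH}. The exit estimates in these works are upper bounds with unspecified constants in the exponent. To our knowledge, no asymptotic equivalent of the exit probability has been published.

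\paragraph{Sharp prefactors}
Eyring--Kramers laws for parabolic SPDEs of gradient type are due to Berglund and Gentz \cite{BG} and Barret \cite{Bar}; see also \cite{BD}. They rely on reversibility, which is not available for \eqref{spde}. For irreversible systems, prefactors were derived by formal and numerical methods in \cite{BR,GSV}. Rigorous results for elliptic diffusions in finite dimensions, under structural assumptions, can be found in \cite{LMN}. In the finite-dimensional gradient case, the exit rate is expressed as a surface integral in \cite{Nec}.

We use the Laplace method on Wiener space of Azencott \cite{Az} and Ben Arous \cite{BA}. The Carleman--Fredholm determinant in $A$ is characteristic of that method; see \cite{SG} for its role in tail probabilities at a fixed time.

\paragraph{First passages}
To see where \eqref{rate} comes from, replace $N(t)$ by $\sigma^2\beta_t^2$ for a Brownian motion $\beta$. To leading order, the exit time then has the density
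\[
\frac{2\eta}{t}\cdot\frac{e^{-\eta/(2\sigma^2t)}}{\sigma\sqrt{2\pi\eta t}} .
\]
The second factor is the density of $N(t)$ at $\eta$. The first is the speed at which the cheapest path arrives there. This is the tangent approximation for Gaussian processes \cite{JL,Dur}. We prove a nonlinear, infinite-dimensional version of it by examining very short time windows, in the spirit of Pickands \cite{Pic}.

\paragraph{Obstructions}
There are three difficulties. First, the noise acting on $V$ contains $\partial_xV$, and all estimates must be uniform in the time horizon. We handle this with maximal regularity bounds on unit intervals. Second, the optimal paths must reach the level $\eta$ at positive speed, although $N$ has memory. We deduce this from the invariance of the linear problem under time shifts. Third, optimal paths need not be isolated, and they may bifurcate as $t$, $\eta$ or $V(0)$ varies. We therefore condition on the direction of a finite-dimensional projection of the noise and integrate over this direction at the very end.

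\paragraph{Scope and outlook}
The exponent $2/5$ has not been optimized. We have not determined $m$ for general $(a,\rho)$, so outside case (iii) the power $\varkappa$ is not identified. Theorem \ref{main} does not need this information.

\paragraph{Organization}
The equation for $V$ and two basic tools are presented in \S\ref{s:pre}. We construct $E$ and $A$ in \S\ref{s:opt}, compute the probability of a first passage in a short window in \S\ref{s:win}, and add up these windows in \S\ref{s:law}. The multiplicity $m$ is the subject of \S\ref{s:bal}.

\section{Preliminaries}\label{s:pre}

Throughout, we write $r=\sqrt\eta$, $v=V/r$, $n=N/\eta$ and $v_0=V(0)/r$, together with
\[
\iota=r+\|v_0\|_{H^1}.
\]
The constants $C,c>0$ depend only on $a,\rho,\e,\chi$. The parameters $\iota$ and $h$ are taken small after all other constants have been fixed. The symbol $O(h^\infty)$ means $O(h^k)$ for every $k$.

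\subsection{The frozen equation}

Put $\cL=\rho\partial_{xx}+c_0\partial_x+f'(\Phi_0)$, and let $\psi$ satisfy $\cL^*\psi=0$ and $\ip{\Phi_0',\psi}=1$. We write $\|\cdot\|_k$ for the norm of $H^k$, with $\|w\|_1^2=\|w\|_0^2+\|w'\|_0^2$, and set $\cH^k=\{w\in H^k:\ip{w,\psi}=0\}$. On $\cH^0$ the operator $\cL$ generates an exponentially decaying analytic semigroup $S(t)$ \cite[\S2.1]{HH3}.

Let $L^2_Q=Q^{1/2}L^2$, and let $HS_k$ be the space of Hilbert--Schmidt operators from $L^2_Q$ to $\cH^k$. An orthonormal basis $(w_i)$ of $L^2_Q$ satisfies $\sum w_i^2=1$ and $\sum(w_i')^2=2$. For $k=0,1$, multiplication by $\phi\in H^k$ is therefore Hilbert--Schmidt from $L^2_Q$ to $H^k$, with norm at most $C\|\phi\|_k$.

For small $Y$ and $\Psi=\Phi_0+Y$ we define $\Pi_Yw=w-\ip{\Psi',\psi}^{-1}\ip{w,\psi}\Psi'$ and
\begin{align*}
F(Y)&=\Pi_Y\big[f(\Psi)-f(\Phi_0)-f'(\Phi_0)Y\big],\qquad B(Y)w=\Pi_Y[g(\Psi)w],\\
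G(Y)&=\Pi_Y\Big[\frac{\ip{Q[g(\Psi)\psi],g(\Psi)\psi}}{2\ip{\Psi',\psi}^2}\Psi''-\frac{\big(g(\Psi)Q[g(\Psi)\psi]\big)'}{\ip{\Psi',\psi}}\Big].
\end{align*}
We use the following facts from \cite[Prop.~2.3]{HH1} and \cite[Props.~5.1, 5.2, 5.4]{HH2}, which are summarized in \cite[\S5]{HH3}.
\begin{itemize}
\item The difference $Y_\sigma=\Phi_\sigma-\Phi_0$ is $O(\sigma^2)$ in $H^2$. We fix the free translation by $Y_\sigma\in\cH^2$, so that $\cL Y_\sigma+F(Y_\sigma)+\sigma^2G(Y_\sigma)=0$.
\item The pair $(U,\Gamma)$ exists globally, and $U-\Phi_0$ has paths in $C(L^2)\cap L^2_{\rm loc}(H^1)$. The initial phase gives $V(0)\in\cH^1$ and $\|V(0)\|_1\le C\|U(0)-\Phi_\sigma\|_1$. In particular, $\|v_0\|_1\le C\sqrt\kappa$.
\item While $\|V\|_0$ stays below a fixed constant, $Y=V+Y_\sigma$ is orthogonal to $\psi$ and solves
$dY=[\cL Y+F(Y)+\sigma^2G(Y)]\,ds+\sigma B(Y)\,dW$. Here $W$ is the noise in the moving frame, again a cylindrical $Q$-Wiener process.
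\end{itemize}
The second fact gives $f(U)\in L^2_{\rm loc}(L^2)$ and $g(U)\in L^2_{\rm loc}(H^1)$. The variational theory for the heat equation \cite[Ch.~4]{LR} then yields one more derivative. Hence $Y$ has paths in
\[
X(I)=C(I;H^1)\cap L^2(I;H^2)
\]
on compact intervals $I$.

Set $F_r(y)=F(ry)/r$, $G_r(y)=rG(ry)$, $B_r(y)=B(ry)$ and $B_0=B(0)$. Then $y=Y/r$ solves
\begin{equation}\label{y}
dy=[\cL y+F_r(y)+h^2G_r(y)]\,ds+hB_r(y)\,dW .
\end{equation}
With $\Phi_2=-\cL^{-1}G(0)$ we have $v=y-rh^2\Phi_2+O(rh^4)$ in $H^2$.

The map $F:\cH^1\to\cH^0$ is analytic near zero and vanishes to second order. As maps into $\cH^0$ and $HS_1$, both $G$ and $B$ have the form $T_0(Y)+T_1(Y)Y$. Here $T_0,T_1$ are analytic near zero in $\cH^1$, and $T_1(Y)$ is a bounded operator defined on $\cH^2$. On any fixed ball, the following maps and their first three derivatives are therefore $O(r)$:
\begin{itemize}
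\item[(N1)] $F_r$, $G_r$ and $B_r-B_0$, from $\cH^1$ into $\cH^0$, $H^{-1}$ and $HS_0$ respectively;
\item[(N2)] $G_r$ and $B_r-B_0$, from $X(I)$ into $L^2(I;\cH^0)$ and $L^2(I;HS_1)$, for $|I|\le1$.
\end{itemize}
While $\|y\|_1$ is bounded, It\^o's formula gives
\begin{equation}\label{ito}
dn=[\mathfrak d(y,n)+O(h^2)]\,ds+2h\ip{v,B_r(y)\,dW}.
\end{equation}
The function $\mathfrak d(y,n)=2\ip{y,\cL y+F_r(y)}+\|y\|_1^2-\e(n-\|y\|_0^2)$ is Lipschitz on bounded subsets of $\cH^1\times\R$.

\subsection{Moment estimates}

Given a time $s_0$ and a stopping time $\tau\ge s_0$, put $I_j=[s_0+j,s_0+j+1]\cap[s_0,\tau]$. Let $[w]_{j,p}$ be the $L^p(\Omega)$-norm of $\|w\|_{X(I_j)}$, where empty intervals contribute zero.

\begin{lem}\label{mom}
There are $\beta,k_0>0$ such that the following holds for all $p\ge2$. Let $dw=(\cL w+\phi)\,ds+\Sigma\,dW$ on $[s_0,\tau]$, and put $\Theta_0=\|w(s_0)\|_{L^p(\Omega;\cH^1)}$ and
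\[
f_j=\big\|\,\|\phi\|_{L^2(I_j;\cH^0)}\big\|_{L^p}+\sqrt p\,\big\|\,\|\Sigma\|_{L^2(I_j;HS_1)}\big\|_{L^p}.
\]
Then
\begin{equation}\label{conv}
[w]_{j,p}\le Ce^{-2\beta j}\Theta_0+C\sum_{i\le j}e^{-2\beta(j-i)}f_i .
\end{equation}
If all $[w]_{j,p}$ are finite and $f_j\le k_0[w]_{j,p}+\Theta_1e^{-\beta j}+\Theta_2$, then
\[
[w]_{j,p}\le C\big((\Theta_0+\Theta_1)e^{-\beta j}+\Theta_2\big).
\]
\end{lem}

\begin{proof}
Extend $\phi$ and $\Sigma$ by zero after $\tau$. We have $2\ip{\cL w+\phi,w}_1\le-c\|w\|_2^2+C\|w\|_1^2+C\|\phi\|_0^2$. On $I=[s,s+1]$, It\^o's formula and Gronwall's lemma show that $Z=\|w\|_{X(I)}$ satisfies
\[
Z^2\le C\big(\|w(s)\|_1^2+\|\phi\|_{L^2(I)}^2+\|\Sigma\|^2_{L^2(I)}+\sup_I|\mathcal M|\big).
\]
The continuous local martingale $\mathcal M$ has quadratic variation at most $CZ^2\|\Sigma\|^2_{L^2(I)}$. We localize and apply the Burkholder--Davis--Gundy inequality in $L^{p/2}$, whose constant is $O(\sqrt p)$. By Young's inequality, the response on the $i$-th interval to the forcing on that interval is at most $Cf_i$. Afterwards this response evolves under $S$ and decays exponentially, as does the response to $w(s_0)$. Summation gives \eqref{conv}.

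For the last claim, put $\omega_j=(\Theta_0+\Theta_1)e^{-\beta j}+\Theta_2$. By \eqref{conv}, the number $\mathsf w=\max_{i\le j}[w]_{i,p}/\omega_i$ satisfies $\mathsf w\le C+Ck_0\mathsf w$.
\end{proof}

The lemma also applies with $s_0=-\infty$, if the intervals are indexed by negative integers and $w$ is the sum of the responses. It allows us to solve equations by contraction in the norm $\sup_j[\,\cdot\,]_{j,p}$, uniformly in the length of the time interval. Solutions on $(-\infty,0]$ are always understood in this sense.

\subsection{A Brownian identity}

\begin{lem}\label{bm}
Let $Z$ be a Brownian motion started at zero, with drift $-\nu<0$ and variance parameter $d^2\ge0$. For $\Delta,\alpha>0$, the suprema $Z^-=\sup_{[0,\Delta]}Z$ and $Z^+=\sup_{[\Delta,\infty)}Z$ satisfy
\[
\alpha^{-1}\E\big(e^{\alpha Z^-}-e^{\alpha Z^+}\big)_+=\nu\int_0^\Delta\E e^{\alpha Z_s}\,ds .
\]
\end{lem}

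\begin{proof}
The case $d=0$ is immediate. Otherwise, $\phi(x)=\P(x+\sup Z>0)=\min\{1,e^{2\nu x/d^2}\}$ solves $\frac12d^2\phi''-\nu\phi'=-\nu\delta_0$. If $p_s$ is the density of $Z_s$, then
\[
\P(x+Z^->0\ge x+Z^+)=\phi(x)-\E\phi(x+Z_\Delta)=\nu\int_0^\Delta p_s(-x)\,ds .
\]
Multiply by $e^{-\alpha x}$ and integrate over $x$.
\end{proof}

\section{Optimal exit paths}\label{s:opt}

In this section and the next, the exit takes place at time $s=0$ and the initial time is $s=-t$, with $0<t\le\infty$. Paths are extended by zero before their initial time. We use the form
\[
q(w,\tilde w)=\ip{w(0),\tilde w(0)}+\int_{-\infty}^0e^{\e s}\ip{w(s),\tilde w(s)}_1\,ds,\qquad q(w)=q(w,w).
\]
Controls belong to $\mathcal C_t=L^2(-t,0;L^2_Q)$, and $W(u)$ is the Wiener integral of $u\in\mathcal C_t$. The norms of $\mathcal C_t$ and $L^2_Q$ are both written $|\cdot|$.

Define the operator $K_t\ge0$ on $\mathcal C_t$ and the Gaussian process $z$ by
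\[
\ip{K_tu,u}=q\Big(\int_{-t}^{\,\cdot}S(\cdot-s)B_0u(s)\,ds\Big),\qquad z=\int_{-t}^{\,\cdot}S(\cdot-s)B_0\,dW_s .
\]
Then $\tr K_t=\E q(z)\le C$, and $q(z)$ is a sum of independent $\chi^2$-variables weighted by the eigenvalues of $K_t$. Since $K_t$ is the compression of the compact operator $K_\infty$ to $\mathcal C_t$, it is norm continuous in $t\in[0,\infty]$. Hence $\mu_t=\|K_t\|$ is continuous and nondecreasing, with $\mu_0=0$ and $\mu_t>0$ for $t>0$.

Fix $t_*\in(0,1)$ with $\mu_{t_*}=\frac12\mu_1$. Fix $\omega\in(0,1)$ such that $K_\infty$ has no eigenvalue in $[\omega\mu_\infty,\mu_\infty)$. For $t\ge t_*$, let $\cZ_t$ be the spectral subspace of $K_t$ for $[\omega\mu_t,\mu_t]$. Its dimension $m_t$ is at most $\tr K_\infty/(\omega\mu_{t_*})$. For a constant $0<\gamma<(1-\omega)/5$, to be fixed in Proposition \ref{opt}, put
\[
k_\theta=\ip{K_t\theta,\theta},\qquad\bS_t=\{\theta\in\cZ_t:|\theta|=1,\ k_\theta\ge(1-\gamma)\mu_t\},\qquad\cT_\theta=\cZ_t\cap\theta^\perp .
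\]
The measure $d\theta$ is surface measure, or counting measure if $m_t=1$. Note that $\bS_\infty$ is the whole unit sphere of the top eigenspace of $K_\infty$.

For $|u|\le3/\sqrt{\mu_{t_*}}$, let $\bar y$ solve
\begin{equation}\label{skel}
\dot{\bar y}=\cL\bar y+\cA(\bar y),\qquad\bar y(-t)=v_0,\qquad\text{where}\quad\cA(y)=F_r(y)+B_r(y)u .
\end{equation}
For $t=\infty$ there is no initial condition, here and below. By (N1), the first three derivatives of $\cA:X(I)\to L^2(I;\cH^0)$ are $O(r)$. Thus $\bar y$ exists by contraction and is analytic in $u$. It differs by $O(\iota)$ from the solution with $r=0$ and $v_0=0$, and
\begin{equation}\label{C2}
\cN(u):=q(\bar y)=\ip{K_tu,u}+O(\iota)\quad\text{in }C^2 .
\end{equation}
We write $\bar n(s)=q(\bar y(s+\cdot))$ for the analogue of $n(s)$.

\begin{prop}\label{opt}
Let $\gamma$ and $\iota$ be sufficiently small. For all $t\in[t_*,\infty]$ and $\theta\in\bS_t$, the conditions
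\begin{equation}\label{EL}
u\perp\cT_\theta,\qquad\cN(u)=1,\qquad u-\alpha\nabla\cN(u)\in\cT_\theta
\end{equation}
have a locally unique solution $(u,\alpha)=\big(\theta/\sqrt{k_\theta},\,1/(2k_\theta)\big)+O(\iota)$, which is analytic in $\theta$. It has the following properties.
\begin{itemize}
\item[(i)] With $E(t,\theta)=\frac12|u|^2$ we have $\min_\theta E(t,\theta)=\min\{\frac12|\hat u|^2:\cN(\hat u)=1\}$.
\item[(ii)] On $[-t_*/2,0]$, the control $u$ and all unit vectors of $\cZ_t$ are pointwise bounded by $C$. On this interval
\[
\|\bar y(s)-\bar y(0)\|_1\le C|s|^{1/2},\qquad|\bar n(s)-1-\nu s|\le C|s|^{3/2},
\]
where $\nu=\mathfrak d(\bar y(0),1)+2\ip{\bar y(0),B_r(\bar y(0))u(0)}$.
\item[(iii)] We have $\bar n(s)\le1-c\min\{|s|,1\}$ for all $s\le0$. In particular, $c\le\nu\le C$.
\end{itemize}
\end{prop}

\subsection{Construction and transversality}

\begin{proof}[Proof of existence and of (i)]
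Write $u=b\theta+w$ with $w\perp\cZ_t$. The equations are $\cN(u)=1$ and the vanishing of the components of $u-\alpha\nabla\cN(u)$ along $\theta$ and $\cZ_t^\perp$. For $\iota=0$ the stated pair solves them, and the linearization in $(b,\alpha,w)$ is
\[
(\hat b,\hat\alpha,\hat w)\mapsto\big(2\sqrt{k_\theta}\,\hat b,\,-2\sqrt{k_\theta}\,\hat\alpha,\,(I-K_t/k_\theta)\hat w\big).
\]
This map has a uniformly bounded inverse, since $K_t\le\omega\mu_t$ on $\cZ_t^\perp$. In view of \eqref{C2}, the analytic implicit function theorem applies.

Next, let $\cN(\hat u)=1$ and $|\hat u|^2\le1/\mu_t+C\iota$. Then $\ip{K_t\hat u,\hat u}\ge\mu_t|\hat u|^2-C\iota$. Hence the direction $\theta$ of the projection of $\hat u$ on $\cZ_t$ lies in $\bS_t$. For the corresponding $u$, the difference $d=\hat u-u$ is orthogonal to $\cT_\theta$ and of size $O(\sqrt\iota)$. The identity $\cN(\hat u)=\cN(u)$ forces $|\ip{d,\theta}|\le C\sqrt\iota|d|$. Expanding $\frac12|\cdot|^2-\alpha\cN$ around $u$ now gives
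\[
\tfrac12|\hat u|^2-\tfrac12|u|^2=\tfrac12\ip{(I-K_t/k_\theta)d,d}+O(\iota|d|^2)\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Take $s\in[-t_*,0]$ and a unit vector $e\in L^2_Q$. Let $w$ solve $\dot w=(\cL+D\cA(\bar y))w$ on $[s,0]$ with $w(s)=B_r(\bar y(s))e$. Duhamel's formula gives $\ip{[\nabla\cN(u)](s),e}=2q(\bar y,w)$ for almost every $s$.

Since $\|D\cA(\bar y)w\|_0\le Cr(1+|u(\cdot)|)\|w\|_1$, the $L^2$ energy estimate bounds $w$ in $C(L^2)\cap L^2(H^1)$. The equation for $w$ then gives $\|w(0)-w(s)\|_{-1}\le C|s|^{1/2}+Cr\|u\|_{L^2(s,0)}$. As $\bar y$ is bounded in $H^1$, we obtain
\begin{equation}\label{grad}
\big|[\nabla\cN(u)](s)-2B_r(\bar y(s))^*\bar y(0)\big|\le C|s|^{1/2}+Cr\|u\|_{L^2(s,0)} .
\end{equation}
This holds for arbitrary controls. For $\iota=0$ it shows that the functions in the range of $K_t$ are bounded on $[-t_*,0]$ and $\frac12$-H\"older at zero. The bounds are uniform for unit vectors of $\cZ_t$.

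By \eqref{EL} and \eqref{grad}, $u$ is bounded on $[-t_*,0]$, and hence so is $\|\cA(\bar y)\|_0$. The smoothing estimates for $S$ now give the H\"older bound for $\bar y$. Using \eqref{EL} and \eqref{grad} again, we find $|u(s)-u(0)|\le C|s|^{1/2}$. The bound for $\bar n$ follows from $\dot{\bar n}=\mathfrak d(\bar y,\bar n)+2\ip{\bar y,B_r(\bar y)u}$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose first that $\iota=0$ and $K_t\theta=\mu_t\theta$, so that $u=\theta/\sqrt{\mu_t}$. For $s\le0$ the shifted control $u(s+\cdot)$ lies in $\mathcal C_t$. Therefore
\begin{equation}\label{shift}
\bar n(s)\le\mu_t\int_{-\infty}^s|u(s')|^2\,ds'=1-\int_s^0|\theta(s')|^2\,ds' .
\end{equation}
It suffices to show that $\theta(0)\ne0$. By \eqref{grad} we have $\sqrt{\mu_t}\,\theta(0)=B_0^*\bar y(0)$. The range of $B_0$ is dense in $\cH^0$, because $L^2_Q$ is dense in $L^2$ and $g(\Phi_0)>0$. So $\theta(0)=0$ would give $\bar y(0)=0$ and $\nu=\mathfrak d(0,1)=-\e$. This is impossible, since \eqref{shift} implies $\nu\ge0$.

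If (iii) fails for arbitrarily small $c$, $\gamma$ and $\iota$, take a sequence of counterexamples along which all three tend to zero. After passing to a subsequence, $t$ converges in $[t_*,\infty]$ and $\theta$ converges weakly. By compactness of $K_\infty$, the limit is a unit top eigenvector of the limiting operator, so the convergence is strong. Then $\bar n$ converges uniformly to a function of the type just treated. By the uniform expansion in (ii), $\nu$ converges as well. This gives (iii) with a fixed constant for all late members of the sequence, a contradiction.
\end{proof}

\subsection{The amplitude}

From now on $u,\alpha,\bar y,\nu$ are those of Proposition \ref{opt}. Write $\cL_u=\cL+D\cA(\bar y)$ and define the first two variations by
\begin{align*}
dy_1&=\cL_uy_1\,ds+B_r(\bar y)\,dW,& y_1(-t)&=0,\\
dy_2&=\big[\cL_uy_2+\tfrac12D^2\cA(\bar y)[y_1,y_1]+G_r(\bar y)\big]ds+DB_r(\bar y)[y_1]\,dW,& y_2(-t)&=r\Phi_2 .
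\end{align*}
Lemma \ref{mom} gives $[y_1]_{j,p}\le C\sqrt p$ and $[y_2]_{j,p}\le Crp$. We set
\[
N_1=2q(\bar y,y_1),\qquad N_2=q(y_1)+2q(\bar y,y_2-r\Phi_2),\qquad\sH=D^2\cN(u).
\]
Let $\sP$ be the orthogonal projection onto $(\R u\oplus\cT_\theta)^\perp$, and let $I_2$ denote the double Wiener integral.

\begin{lem}\label{chaos}
We have $\|\sH\|_{HS}\le C$, $N_1=W(\nabla\cN(u))$ and $N_2=\E N_2+\frac12I_2(\sH)$. There is $p_0>1$ such that
\[
N_2^\circ=\E N_2-\tfrac12\tr[(I-\sP)\sH]+\tfrac12I_2(\sP\sH\sP)
\]
satisfies $\E e^{p_0\alpha N_2^\circ}\le C$. Moreover, $\|N_2^\circ-\E[N_2^\circ|\mathcal F_{-s}]\|_{L^2}\le C\sqrt s$ for $0\le s\le t_*/2$.
\end{lem}

Note that $N_2^\circ$ arises from $N_2$ by setting the coordinates of the noise in $\R u\oplus\cT_\theta$ equal to zero.

\begin{proof}
Replace $dW$ by $dW+k\,ds$ with $k\in\mathcal C_t$. Taking expectations in the equations above and comparing with the $u$-derivatives of \eqref{skel}, we see that the means of $y_1$ and $y_2$ change by $D_u\bar y[k]$ and $\frac12D_u^2\bar y[k,k]$. The change in $y_1$ is deterministic. Hence the means of $N_1$ and $N_2$ change by $\ip{\nabla\cN(u),k}$ and $\frac12\ip{\sH k,k}$. A square integrable variable $\sum I_i(f_i)$ has the shifted mean $\sum\ip{f_i,k^{\otimes i}}$. This identifies the chaos expansions and bounds $\|\sH\|_{HS}$.

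Up to $O(\iota)$ in operator norm, $\sH$ equals $2K_t$ and $\sP$ projects onto $\cZ_t^\perp$. Thus $\alpha\sP\sH\sP\le\omega/(1-\gamma)+C\iota<1$, which gives the exponential moment.

The drifts of $y_1,y_2$ lie in $L^2(-1,0;\cH^0)$ and their diffusion coefficients in $L^\infty(-1,0;HS_0)$, with bounded moments. So $\|y_i(0)-y_i(-s)\|_{L^4(\Omega;\cH^0)}\le C\sqrt s$, and $N_2$ is within $C\sqrt s$ of an $\mathcal F_{-s}$-measurable variable in $L^2$. This means that $\|\sH\mathbf 1_{[-s,0]}\|_{HS}\le C\sqrt s$. Proposition \ref{opt}(ii) gives the same bound for $I-\sP$ in place of $\sH$. It therefore holds for $\sP\sH\sP$, which proves the last claim.
\end{proof}

We can now define
\begin{equation}\label{amp}
A(t,\theta)=\frac{\alpha\,\nu\,\ip{u,\theta}^{m_t-1}}{|u|}\,\mathcal D,\qquad
\mathcal D=\E e^{\alpha N_2^\circ}=\frac{\exp\big(\alpha\E N_2-\frac\alpha2\tr[(I-\sP)\sH]\big)}{\sqrt{\det_2(I-\alpha\sP\sH\sP)}},
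\end{equation}
where $\det_2$ is the Carleman--Fredholm determinant. Proposition \ref{opt}, Lemma \ref{chaos} and Jensen's inequality give $C^{-1}\le A\le C$.

All these objects are obtained from Picard iterations and are therefore Borel in $(t,\theta)$. For fixed $t$, the function $\bar n$ is continuous in $\theta$ in the supremum norm, and $N_2$ is continuous in $L^2$. Hence $\nu$, $\mathcal D$ and $A$ are continuous in $\theta$. Finally, $E=1/(2k_\theta)+O(\iota)$ implies
\begin{equation}\label{rough}
\Big|h^2\ln\lambda(t)+\frac1{2\mu_t}\Big|\le C(\iota+h).
\end{equation}

\section{First passages in a short window}\label{s:win}

We introduce the scales
\[
\Lambda=(\ln h)^2,\qquad\Delta=h^{1/2},\qquad\delta=h^2\Delta .
\]
Since we will need to restart the dynamics, we allow a general class of processes.
\begin{itemize}
\item[(hV)] The adapted process $y$ starts at time $-t'$, where $\delta\le t'\le h^{-2}$, and solves \eqref{y} while $r\|y\|_0$ stays below a fixed constant. With $v=y-Y_\sigma/r$ we have $\|v(-t')\|_1\le e^\e$ almost surely, and
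\[
n(s)=\|v(s)\|_0^2+e^{-\e(s+t')}n_0+\int_{-t'}^se^{-\e(s-s')}\|v(s')\|_1^2\,ds'
\]
for an $\mathcal F_{-t'}$-measurable variable $n_0\in[0,1]$.
\end{itemize}
Given a length $\ell$, we study the events
\[
\Omega_{\rm hit}=\Big\{\sup_{[-\delta,0]}n>1\Big\},\qquad\Omega_{\rm first}=\Omega_{\rm hit}\cap\Big\{\sup_{[-\ell,-\delta]}n\le1\Big\}.
\]
We compare $y$ with the paths of horizon $t$ in two situations:
\begin{itemize}
\item[(a)] $t=t'=\ell$, $v(-t)=v_0$ and $n_0=0$;
\item[(b)] $t'\le t\le\infty$ and $h\le\ell\le t'-\Lambda$.
\end{itemize}
In case (b) we extend $W$ to $[-t,-t']$ by independent increments.

\begin{prop}\label{win}
Assume (hV), one of (a) and (b), and $t\ge t_*$. Then
\[
\P(\Omega_{\rm first})=\big(1+O(h^{2/5})\big)\,\delta\,\lambda(t),\qquad ch^2\lambda(t)\le\P(\Omega_{\rm hit})\le Ch^2\lambda(t).
\]
\end{prop}

We use Lemma \ref{mom} with $s_0=-t'$. Put $\mathsf t_j=0$ in case (a) and $\mathsf t_j=e^{-\beta j}$ in case (b). To pass from unit intervals to $q$ we use
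\begin{equation}\label{qsum}
q(w\mathbf 1_{[-t',0]})^{1/2}\le C\sum_je^{-\e(t'-j)/2}\|w\|_{X(I_j)},
\end{equation}
valid when $\tau=0$. In case (b), the terms $\mathsf t_j$, the variable $n_0$ and all times before $-t'$ enter $n$ and $q$ with a factor $O(e^{-c\Lambda})=O(h^\infty)$. This remains true at every time in $[-\ell,0]$.

\subsection{Localization}

Put $M=2/\mu_{t_*}$. Let $\tau$ be the first time at which the $X$-norm of $y$ on the elapsed part of one of the unit intervals reaches a constant $R$. Let $\Omega_R$ be the event that this does not happen on $[-t',0]$, and set $\tau=0$ there.

\begin{lem}\label{apriori}
There is a constant $R$ such that, in both cases and also for $t<t_*$, the following holds outside an event of probability $Ch^{-2}e^{-M/h^2}$. The event $\Omega_R$ occurs, and $\Omega_{\rm hit}$ implies $h^2q(z)\ge1-C(\iota+h)$.
\end{lem}

\begin{proof}
Take $p=M/h^2$. If $r$ is small in terms of $R$, then (N1) and (N2) give $f_j\le1+\sqrt M(1+\|B_0\|_{HS_1})$ for equation \eqref{y}. So $[y]_{j,p}\le C_1$ with $C_1$ independent of $R$. For $R=e(C_1+e^\e)$, Markov's inequality gives $\P(\Omega_R^c)\le(t'+1)e^{-p}$.

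For $y-hz$ we have $f_j\le Cr$, and hence $[y-hz]_{j,p}\le C(\iota+\mathsf t_j)$. From \eqref{ito} we obtain, for all $p\ge2$,
\begin{equation}\label{osc}
\Big\|\mathbf 1_{\Omega_R}\sup_{[-\delta,0]}|n-n(0)|\Big\|_{L^p}\le C\delta+Ch\sqrt{\delta p}.
\end{equation}
For our choice of $p$ this is $O(h)$. The claim follows from \eqref{qsum} and Markov's inequality.
\end{proof}

Let $\xi$ be the standard Gaussian vector in $\cZ_t$ defined by $\ip{\xi,\theta}=W(\theta)$, and put
\[
\Omega_{\rm rad}=\big\{\big|\sqrt{\mu_t}\,h|\xi|-1\big|\le\gamma\big\},\qquad\Omega_{\rm dir}=\big\{\ip{K_t\xi,\xi}\ge(1-\tfrac\gamma2)\mu_t|\xi|^2\big\}.
\]

\begin{lem}\label{loc}
We have $\P\big(\Omega_{\rm hit}\setminus(\Omega_R\cap\Omega_{\rm rad}\cap\Omega_{\rm dir})\big)=O(h^\infty)\lambda(t)$.
\end{lem}

\begin{proof}
Write $q(z)=\ip{K_t\xi,\xi}+q^\perp$. The variable $q^\perp$ is independent of $\xi$, and its weights are below $\omega\mu_t$ and have a bounded sum. For fixed $\omega'\in(1,1/\omega)$ we thus have $\P(h^2q^\perp\ge x)\le C\exp[-\omega'x_+/(2\mu_th^2)]$.

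Put $x_1=\mu_th^2|\xi|^2$ and $x_2=h^2\ip{K_t\xi,\xi}\le x_1$. The density of $\xi$, multiplied by the conditional probability of $h^2q(z)\ge1-C(\iota+h)$, is at most $C\exp[-(\mathcal J-C(\iota+h))/(2\mu_th^2)]$, where
\[
\mathcal J=x_1+\omega'(1-x_2)_+=1+(x_1-x_2)+(x_2-1)_++(\omega'-1)(1-x_2)_+ .
\]
Outside $\Omega_{\rm rad}\cap\Omega_{\rm dir}$ we have $\mathcal J\ge1+c$. Integrating over $\{x_1\le4\}$ and using the Gaussian tail elsewhere, we get a probability of at most $\exp[-(1+c/2)/(2\mu_th^2)]$. Now apply Lemma \ref{apriori} and \eqref{rough}.
\end{proof}

We next average over directions. For a unit vector $\theta\in\cZ_t$, put
\[
\Omega_\theta=\big\{\ip{\xi,\theta}>0,\ |\xi-\ip{\xi,\theta}\theta|\le h^2\big\}.
\]
Let $\Upsilon$ be the measure of the set of unit vectors $\theta$ for which $\Omega_\theta$ occurs. Let $\mathsf v$ be the volume of a ball of radius $h^2$ in dimension $m_t-1$, with $\mathsf v=1$ if $m_t=1$. On $\Omega_{\rm rad}$ we have
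\begin{equation}\label{ups}
\Upsilon=\mathsf v\,|\xi|^{1-m_t}(1+O(h)).
\end{equation}
Moreover, $\int_{\bS_t}\mathbf 1_{\Omega_\theta}\,d\theta\le\Upsilon$, with equality on $\Omega_{\rm rad}\cap\Omega_{\rm dir}$.

For each $\theta\in\bS_t$, let $\tilde\P$ be the measure under which $d\tilde W=dW-h^{-1}u\,ds$ is a cylindrical $Q$-Wiener process. Then
\[
\frac{d\P}{d\tilde\P}=e^{-E(t,\theta)/h^2-\alpha\zeta},\qquad\zeta=\frac{\tilde W(u)}{\alpha h}.
\]
For $\#\in\{{\rm hit},{\rm first}\}$, Lemma \ref{loc} therefore gives
\begin{equation}\label{avg}
\P(\Omega_\#)=\int_{\bS_t}e^{-E/h^2}\,\tilde\E\big[\Upsilon^{-1}e^{-\alpha\zeta};\ \Omega_\#\cap\Omega_R\cap\Omega_{\rm rad}\cap\Omega_\theta\big]\,d\theta+O(h^\infty)\lambda(t).
\end{equation}

\subsection{Estimates under the shifted measure}

Fix $\theta$. For the rest of this section, norms refer to $\tilde\P$, and $z,q^\perp,y_i,N_i,N_2^\circ$ are built from $\tilde W$. We write $\tilde\xi=\xi-h^{-1}\ip{u,\theta}\theta$ for the analogue of $\xi$. The two vectors have the same component in $\cT_\theta$. By \eqref{EL} and Lemma \ref{chaos},
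\begin{equation}\label{zeta}
N_1/h=\zeta+O(h)\quad\text{on }\Omega_\theta .
\end{equation}
We call an event \emph{typical} if its complement has $\tilde\P$-probability $O(h^\infty)$. The Cauchy--Schwarz inequality gives $\tilde\P(\Omega_R^c)^2\le e^{|u|^2/h^2}\P(\Omega_R^c)$. Since $|u|^2\le\frac34M$, the event $\Omega_R$ is typical.

\begin{lem}\label{taylor}
We have
\[
n(0)=1+hN_1+h^2\big(q(z)+\cR_1\big)=1+hN_1+h^2N_2+h^3\cR_2,
\]
with $\|\mathbf 1_{\Omega_R}\cR_1\|_{L^p}\le C(r+h)p$ and $\|\mathbf 1_{\Omega_R}\cR_2\|_{L^p}\le Cp^3$ for all $p\ge2$. On a typical event, $\|y-\bar y\|_1+|n-\bar n|\le h\Lambda$ throughout $[-\ell,0]$.
\end{lem}

\begin{proof}
The equation now reads $dy=[\cL y+\cA(y)+h^2G_r(y)]\,ds+hB_r(y)\,d\tilde W$. Put $d_1=y-\bar y$, $d_2=d_1-hy_1$ and $d_3=d_2-h^2y_2$. In case (a) their initial values are $O(rh^2)$, $O(rh^2)$ and $O(h^4)$. In case (b) they are $O(1)$, $O(\sqrt p)$ and $O(p)$ in $L^p$. We apply Lemma \ref{mom} four times, using (N1), (N2) and the bound $R$.

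For $d_1$ we have $f_j\le Cr[d_1]_{j,p}+Ch\sqrt p$. For $d_1-hz$, whose diffusion coefficient is $h(B_r(y)-B_0)$, we have $f_j\le Cr([d_1]_{j,p}+h\sqrt p)$. Hence
\[
[d_1]_{j,p}\le C(\mathsf t_j+h\sqrt p),\qquad[d_1-hz]_{j,p}\le C(\mathsf t_j+rh)\sqrt p .
\]
For $d_2$, Taylor's formula gives $f_j\le Cr\big([d_2]_{j,p}+[d_1]_{j,2p}^2+h^2+h\sqrt p\,[d_1]_{j,p}\big)$, so that
\[
[d_2]_{j,p}\le C(\mathsf t_j+rh^2)p .
\]
For $d_3$, with derivatives taken at $\bar y$,
\begin{align*}
\phi&=D\cA\,d_3+\tfrac12D^2\cA[d_2,d_1+hy_1]+h^2\big(G_r(y)-G_r(\bar y)\big)+O(\|d_1\|_X^3),\\
\Sigma&=h\,DB_r[d_2]+O(h\|d_1\|_X^2).
\end{align*}
H\"older's inequality gives $f_j\le Cr[d_3]_{j,p}+C(\mathsf t_j+h^3)p^{3/2}$, and hence $[d_3]_{j,p}\le C(\mathsf t_j+h^3)p^{3/2}$.

Now insert $v-\bar y=d_1-rh^2\Phi_2+O(h^4)$ into $q(v)=1+2q(\bar y,v-\bar y)+q(v-\bar y)$ and use \eqref{qsum}. The bounds for $d_2$ and $d_1-hz$ give the first expansion, and the bound for $d_3$ gives the second. The last claim follows from the bound for $d_1$ with $p=\Lambda$, Markov's inequality and a union bound over $O(h^{-2})$ intervals.
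\end{proof}

\begin{lem}\label{ui}
There is $p_1>1$ such that $\tilde\E\big[e^{-p_1\alpha\zeta};\ \Omega_{\rm hit}\cap\Omega_R\cap\Omega_{\rm rad}\cap\Omega_\theta\big]\le C$.
\end{lem}

\begin{proof}
We work on the stated event and may assume $N_1<0$, by \eqref{zeta}. Since $u$ is bounded near zero, \eqref{osc} also holds under $\tilde\P$. Lemma \ref{taylor} then gives
\[
|N_1|/h\le q(z)+\cR_1+\cR_3,\qquad\|\mathbf 1_{\Omega_R}\cR_3\|_{L^p}\le C\sqrt{\Delta p}.
\]
Put $\xi_\theta=\sqrt{k_\theta}\ip{\tilde\xi,\theta}$. On $\Omega_{\rm rad}\cap\Omega_\theta$ we have $h|\xi_\theta|\le3\gamma$ and $q(z)=\xi_\theta^2+q^\perp+O(h)$.

Recall that $\nabla\cN(u)=2K_t\theta/\sqrt{k_\theta}+O(\iota)$ and $K_t\theta-k_\theta\theta\in\cT_\theta$. Thus $N_1=2\xi_\theta+\cR_4+O(h^2)$, where $\cR_4$ is centered Gaussian with variance $O(\iota^2)$. Consequently,
\[
\xi_\theta^2\le\xi_\theta N_1+\tfrac14(N_1-2\xi_\theta)^2\le3\gamma|N_1|/h+\cR_4^2+1,
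\]
and therefore
\[
(1-3\gamma)|N_1|/h\le q^\perp+|\cR_1|+|\cR_3|+\cR_4^2+2 .
\]
The weights of $q^\perp$ are below $\omega\mu_t$, and $2\alpha\omega\mu_t/(1-3\gamma)\le(1-5\gamma)/(1-4\gamma)+C\iota<1$. Hence $\exp[\alpha q^\perp/(1-3\gamma)]$ is bounded in some $L^p$ with $p>1$. On $\Omega_R$ the three remainders have $L^p$-norms at most $C(\iota+h^{1/4})p$. They thus have bounded exponential moments of any prescribed order once $\iota$ and $h$ are small. H\"older's inequality completes the proof.
\end{proof}

Put $w_0=2B_r(\bar y(0))^*\bar y(0)$ and $\mathsf e_s=h^{-1}w_0\mathbf 1_{[-h^2s,0]}$. Then $Z_s=-\nu s-\tilde W(\mathsf e_s)$ is a Brownian motion with drift $-\nu$ and variance parameter $|w_0|^2\le C$. We write $Z^-=\sup_{[0,\Delta]}Z$ and $Z^+=\sup_{[\Delta,\Lambda^2]}Z$.

\begin{lem}\label{local}
On a typical event,
\[
\sup_{[-\delta,0]}n=n(0)+h^2Z^-+O(h^3\Lambda^3),\qquad\sup_{[-\ell,-\delta]}n=n(0)+h^2Z^++O(h^3\Lambda^3).
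\]
\end{lem}

\begin{proof}
Let $\mathcal M=2\int\ip{v,B_r(y)\,d\tilde W}$, stopped at $\tau$. By \eqref{ito}, Lemma \ref{taylor} and the boundedness of $u$, we typically have
\[
n(-s)-n(0)=\bar n(-s)-1-h(\mathcal M_0-\mathcal M_{-s})+O(h\Lambda s),\qquad0\le s\le\min\{\ell,t_*/2\}.
\]
Since $d\ip{\mathcal M}\le C\,ds$, the exponential martingale inequality on dyadic scales shows that typically $|\mathcal M_0-\mathcal M_{-s}|\le\sqrt{\Lambda s}$ for all such $s\ge\delta$.

Proposition \ref{opt}(iii) now gives $n(-s)-n(0)\le-ch^2\Lambda^2$ for $h^2\Lambda^2\le s\le\ell$. For $s\ge t_*/2$ this follows directly from $|n-\bar n|\le h\Lambda$. On the other hand, $n(-\delta)-n(0)\ge-h^2$. So the second supremum is attained in $[-h^2\Lambda^2,-\delta]$.

On $[-h^2\Lambda^2,0]$ the integrand of $\mathcal M$ typically differs from $w_0$ by $O(h\Lambda)$, by Proposition \ref{opt}(ii). The corresponding error martingale has quadratic variation $O(h^4\Lambda^4)$ and is typically $O(h^2\Lambda^3)$. Finally, $\bar n(-s)=1-\nu s+O(h^3\Lambda^3)$ for $0\le s\le h^2\Lambda^2$.
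\end{proof}

\begin{proof}[Proof of Proposition \ref{win}]
Define $Z_\circ$ and $Z^\pm_\circ$ by replacing $\mathsf e_s$ with $\sP\mathsf e_s$. Let $(b_i)$ be an orthonormal basis of $\R u\oplus\cT_\theta$. Proposition \ref{opt}(ii) gives $|\ip{\mathsf e_s,b_i}|\le Chs$, and hence
\begin{equation}\label{ZZ}
|Z^\pm-Z^\pm_\circ|\le Ch\Lambda^2\max_i|\tilde W(b_i)| .
\end{equation}
The triple $(N_2^\circ,Z^-_\circ,Z^+_\circ)$, the variable $\zeta$ and the $\cT_\theta$-component $\xi_{\cT}$ of $\tilde\xi$ are independent.

Let $\Omega_g\subset\Omega_R$ be a typical event on which Lemma \ref{local} applies, $|\cR_2|\le C\Lambda^3$, and each of
\[
|\tilde\xi|,\quad|N_2|,\quad|N_2^\circ|,\quad|Z^\pm_\circ|,\quad|\tilde W(b_i)|,\quad|\tilde W(\sP\sH b_i)|
\]
is at most $\Lambda$. On $\Omega_g$ the event $\Omega_{\rm rad}$ occurs, $\Omega_\theta$ is equivalent to $|\xi_{\cT}|\le h^2$, and $h|\xi|=\ip{u,\theta}+O(h\Lambda)$. By \eqref{ups}, on $\Omega_g$ we thus have
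\begin{equation}\label{tang}
\Upsilon^{-1}\,\tilde\P(|\xi_{\cT}|\le h^2)=\Big(\frac{\ip{u,\theta}}{\sqrt{2\pi}\,h}\Big)^{m_t-1}\big(1+O(h\Lambda)\big).
\end{equation}

On $\Omega_g\cap\Omega_\theta$, the two suprema of Lemma \ref{local} equal $1+h^2\big(\zeta+N_2+Z_\circ^\mp+O(h\Lambda^3)\big)$, by \eqref{zeta} and Lemma \ref{taylor}. For $|\varsigma|\le\frac12$ put
\[
\Omega(\varsigma)=\{-Z_\circ^--\varsigma<\zeta+N_2^\circ\le-Z_\circ^++\varsigma\}.
\]
On $\Omega_g\cap\Omega_\theta$, each of $\Omega_{\rm first}$ and $\Omega(\varsigma)$ forces $|\zeta|\le3\Lambda$. In that case all $\tilde W(b_i)$ are $O(h\Lambda)$, so $N_2=N_2^\circ+O(h\Lambda^2)$. With $\varsigma=Ch\Lambda^3$ we conclude that
\[
\Omega(-\varsigma)\subset\Omega_{\rm first}\subset\Omega(\varsigma)\quad\text{on }\Omega_g\cap\Omega_\theta .
\]

We may insert $\Omega_g$ into the expectation in \eqref{avg} at a cost $O(h^\infty)$. This follows from Lemma \ref{ui} and H\"older's inequality, because $\Upsilon^{-1}\le h^{-C}$ on $\Omega_{\rm rad}$. After replacing $\Omega_{\rm first}$ by $\Omega(\pm\varsigma)$ and $\Upsilon^{-1}$ by its value from \eqref{tang}, we may remove $\Omega_g$ again. Indeed, on $\Omega(\pm\varsigma)$ we have $e^{-\alpha\zeta}\le Ce^{\alpha(N_2^\circ+Z_\circ^-)}$. This is bounded in some $L^p$ with $p>1$, by Lemma \ref{chaos} and the Gaussian tails of $Z^-_\circ$.

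The density of $\zeta$ at $x$ is $\alpha h(2\pi)^{-1/2}|u|^{-1}(1+O(h^2x^2))$. Integrating over $\zeta$ gives
\[
\tilde\E[e^{-\alpha\zeta};\Omega(\pm\varsigma)]=\frac{\alpha h}{\sqrt{2\pi}\,|u|}\Big(\alpha^{-1}\tilde\E\big[e^{\alpha N_2^\circ}\big(e^{\alpha Z^-_\circ}-e^{\alpha Z^+_\circ}\big)_+\big]+O(h\Lambda^3)\Big).
\]
In the last expectation we replace $Z_\circ^\pm$ by $Z^\pm$, and $N_2^\circ$ by its conditional expectation given $\mathcal F_{-h^2\Lambda^2}$. The cost is $O(h\Lambda^2)$, by \eqref{ZZ}, Lemma \ref{chaos}, H\"older's inequality and the equivalence of $L^p$-norms on the second chaos. The two factors are now independent, and the first has mean $\mathcal D+O(h\Lambda)$.

Extending the supremum in $Z^+$ to $[\Delta,\infty)$ costs $O(h^\infty)$, since $\nu\ge c$. Lemma \ref{bm} hence yields
\[
\tilde\E[e^{-\alpha\zeta};\Omega(\pm\varsigma)]=\frac{\alpha h}{\sqrt{2\pi}\,|u|}\big(\mathcal D\,\nu\Delta+O(\Delta^2+h\Lambda^3)\big)
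=\frac{\alpha\nu\mathcal D\,\delta}{\sqrt{2\pi}\,h|u|}\big(1+O(h^{2/5})\big).
\]
Multiplying by \eqref{tang} and inserting the result into \eqref{avg} proves the first claim.

For $\Omega_{\rm hit}$ we drop the upper constraint in $\Omega(\pm\varsigma)$. The range $\zeta>3\Lambda$ contributes $O(h^\infty)$, because of the weight $e^{-\alpha\zeta}$. The same computation then gives $\alpha^{-1}+o(1)$ in place of $\nu\Delta$. This proves the second claim.
\end{proof}

\section{The exit law}\label{s:law}

We return to the convention that processes start at time zero, and write $\lambda_\infty=\lambda(\infty)$.

\begin{lem}\label{block}
Consider a process that satisfies (hV) up to a shift of time. If $\Lambda+1\le s_1$ and $s_1+1\le s_2\le h^{-2}$, then
\[
\P\Big(\sup_{[s_1,s_2]}n>1\Big)=\big(1+O(h^{2/5})\big)\lambda_\infty(s_2-s_1).
\]
\end{lem}

\begin{proof}
Split the event according to the first window $[s_1+(k-1)\delta,s_1+k\delta]$ in which $n$ exceeds one. For $k\delta\ge h$ this is the event $\Omega_{\rm first}$ in case (b), with $t=\infty$, $t'=s_1+k\delta$ and $\ell=k\delta$. The $O(h/\delta)$ earlier windows and the final incomplete window contribute at most $C(h/\delta)h^2\lambda_\infty=Ch^{1/2}\lambda_\infty$, by the bound for $\Omega_{\rm hit}$.
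\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply case (b) of Proposition \ref{win} to a single process, with $t'=\Lambda+1$ and $\ell=h$. The probability on the left does not depend on $t\in[\Lambda+1,\infty]$. Hence $\lambda(t)=(1+O(h^{2/5}))\lambda_\infty$ in this range.

\emph{Times $2\le T\le h^{-2}$.} Write $J(T)=\int_{t_*}^T\lambda(t)\,dt$. Case (a) gives
\[
\P(t-\delta\le\tst<t)=\big(1+O(h^{2/5})\big)\delta\lambda(t),\qquad t_*\le t\le h^{-2}.
\]
Integrating over $t\in[t_*,T]$, we find
\[
\P(t_*\le\tst<T-\delta)\le\big(1+O(h^{2/5})\big)J(T)\le\P(\tst<T).
\]
It remains to control the two ends. At the upper end, the lower bound for $\Omega_{\rm hit}$ gives
\[
\P(T-\delta\le\tst<T)\le2\delta\lambda(T)\le Ch^{1/2}\,\P(\tst<T).
\]
At the lower end, cover $[0,t_*]$ by $O(1/\delta)$ windows and apply Lemma \ref{apriori}. Since $\mu_t\le\frac12\mu_1$ for $t\le t_*$, a Chernoff bound for $q(z)$ yields $\P(\tst<t_*)\le\exp[-3/(4\mu_1h^2)]$. By \eqref{rough} this is $O(h^\infty)J(2)$.

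Thus $\P(\tst<T)=(1+O(h^{2/5}))J(T)$. As $J(T)\le e^{-c/h^2}$, this is equivalent to \eqref{new}.

\emph{Times $T>h^{-2}$.} Put $\mathsf F(T)=\P(\tst\ge T)$ and $\Lambda'=\Lambda+2$. For any $T\ge0$, let $\tau_T$ be the first time $s\ge T$ at which $\|v(s)\|_1\le e^\e$. Consider the event $\mathcal B_T=\{\tau_T\le\min(T+1,\tst)\}\in\mathcal F_{\tau_T}$. Since $n(T+1)\le1$ implies $\int_T^{T+1}\|v\|_1^2\le e^\e$, we have
\[
\{\tst\ge T+1\}\subset\mathcal B_T\subset\{\tst\ge T\}.
\]
Conditioned on $\mathcal B_T$, the process restarted at $\tau_T$ satisfies (hV). We apply Lemma \ref{block} to the intervals $[\Lambda',\Lambda'+L-1]$ and $[\Lambda'-1,\Lambda'+L]$. For $T\ge\Lambda'$ and $2\le L\le1/h$ this gives
\[
\mathsf p:=\P\Big(\sup_{[T,T+L]}n>1\,\Big|\,\mathcal B_{T-\Lambda'}\Big)=\big(1+O(h^{2/5})\big)\lambda_\infty\big(L+O(1)\big).
\]
The inclusions above imply
\begin{equation}\label{ren}
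\mathsf F(T)-\mathsf F(T+L)\le\mathsf p\,\mathsf F(T-\Lambda'),\qquad\mathsf F(T-\Lambda')-\mathsf F(T+L)\ge\mathsf p\,\mathsf F(T).
\end{equation}

With $L=\Lambda'$, the first inequality gives $\mathsf F(T-\Lambda')-\mathsf F(T)\le2\lambda_\infty\Lambda'\,\mathsf F(T-2\Lambda')$ for $T\ge2\Lambda'$. We already know that $\mathsf F(2\Lambda')\ge\frac12$. Induction over intervals of length $\Lambda'$ therefore yields
\[
\mathsf F(T)\ge(1-4\lambda_\infty\Lambda')\,\mathsf F(T-\Lambda')\ge\tfrac12\mathsf F(T-\Lambda'),\qquad T\ge2\Lambda' .
\]
For $1/(2h)\le L\le1/h$ and $T\ge2\Lambda'$, the inequalities \eqref{ren} now become
\[
\ln\mathsf F(T)-\ln\mathsf F(T+L)=\big(1+O(h^{2/5})\big)\lambda_\infty L .
\]
Finally, for $T>h^{-2}$, divide $[1/h,T]$ into intervals of such lengths and add \eqref{new} at time $1/h$. Since $\lambda(t)=(1+O(h^{2/5}))\lambda_\infty$ for $t\ge1/h$, this proves \eqref{new}.
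\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} and \eqref{rough},
\[
-\ln\mathsf F(T)=\big(1+O(h^{2/5})\big)\lambda_\infty T+O(e^{-c/h^2})
\]
uniformly in $T\ge2$. This gives the limit law in (i), and integration over $T$ gives the mean.

For (ii) we use the classical expansion of Laplace integrals \cite[Ch.~7]{AGV}. Suppose that a real analytic phase $\phi\ge0$ has a zero and that a smooth amplitude is supported close to it. Then the integral of this amplitude against $e^{-\phi/h^2}$ has an asymptotic expansion in the terms $h^b|\ln h|^l$. Here $b$ runs through finitely many rational arithmetic progressions, and the integer $l\ge0$ is bounded.

Apply this on the sphere $\bS_\infty$, with a partition of unity and $\phi=E(\infty,\cdot)-\min E(\infty,\cdot)$. For a smooth positive amplitude, the integral lies between $ch^{m-1}$ and $C$. It is therefore equivalent to a positive multiple of $h^b|\ln h|^l$ with $0\le b\le m-1$. By comparison, $(b,l)$ does not depend on the amplitude. Uniform approximation extends this to the continuous positive amplitude $A(\infty,\cdot)$, and (ii) follows with $\varkappa=m-b$.

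If $m=1$, the integral is a sum of two terms, so $\varkappa=1$ and $l=0$. Hence (iii) follows from Proposition \ref{simple} below.
\end{proof}

\section{The balanced front}\label{s:bal}

\begin{prop}\label{simple}
Let $a=\frac12$ and $\rho\ge1$. For all sufficiently small $\e>0$, the top eigenvalue of $K_\infty$ is simple.
\end{prop}

For $a=\frac12$ the operator $\cL$ is self-adjoint, and $\Pi_0$ is the orthogonal projection onto $(\Phi_0')^\perp$. We rescale space unitarily by the factor $\sqrt{8\rho}$ and put
\[
\varphi=\sech^2x,\qquad T_l=-\partial_x^2-l(l+1)\varphi,\qquad\mathsf D=\tfrac18(T_2+4),\qquad\mathsf G=e^{\partial_x^2/(64\rho)} .
\]
Then $\cL=-\mathsf D$, $g(\Phi_0)=\varphi/4$ and $\|y\|_1^2=\|y\|_0^2+\|y_x\|_0^2/(8\rho)$, while $Q^{1/2}$ is a multiple of $\mathsf G$. Up to a constant factor, $K_\infty$ is therefore unitarily equivalent to the operator $K$ on $L^2(-\infty,0;L^2)$ given by
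\[
\ip{Ku,u}=q(y),\qquad\dot y+\mathsf Dy=\phi:=\Pi_0\,\varphi\,\mathsf Gu .
\]
This operator preserves parity in $x$. We use the classical fact that the negative spectrum of $T_l$ consists of the simple eigenvalues $-(l-j)^2$ with $0\le j<l$. The eigenfunctions have parity $(-1)^j$, and the ground state is $\sech^lx$.

\begin{lem}\label{even}
On even controls we have $K\le72/49$.
\end{lem}

\begin{proof}
All inequalities below are between quadratic forms on the even functions orthogonal to $\varphi$. There we have $T_2\ge0$. The squared sines of the angles between $\varphi$ and the ground states of $T_3$ and $T_4$ are $1-405\pi^2/4096<\frac1{40}$ and $\frac1{15}$. Hence $T_3\ge-1-\frac8{40}$ and $T_4\ge-4-\frac{12}{15}$. In other words,
\[
6\varphi\le T_2+\tfrac65,\qquad14\varphi\le T_2+\tfrac{24}5 .
\]
The first inequality gives $\|y\|_1^2\le\ip{\mathsf Wy,y}$, where $\mathsf W=\frac14(T_2+\frac{23}5)\ge\mathsf D$. Combining the two with the weights $\frac7{18}$ and $\frac{11}{18}$ gives $\varphi^2\le\varphi\le\frac9{98}(T_2+\frac{17}5)$.

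Inserting $\phi=\dot y+\mathsf Dy$ and discarding the term quadratic in $\dot y$, we find
\[
\int_{-\infty}^0\ip{\mathsf W\mathsf D^{-2}\phi,\phi}\,ds\ge\ip{\mathsf W\mathsf D^{-1}y(0),y(0)}+\int_{-\infty}^0\ip{\mathsf Wy,y}\,ds\ge q(y).
\]
Since $\mathsf W\mathsf D^{-2}\le16(T_2+\frac{17}5)^{-1}$ and $\|\mathsf G\|\le1$, the left-hand side is at most $16\cdot\frac9{98}|u|^2$.
\end{proof}

\begin{lem}\label{odd}
On odd controls the top eigenvalue of $K$ is simple. It exceeds $3/2$ if $\e$ is small.
\end{lem}

\begin{proof}
On odd functions $\Pi_0$ is the identity. We identify these functions with their restrictions to $x>0$, where $\mathsf G$ and $e^{-s\mathsf D}$ have strictly positive kernels. An integration by parts in time, as in \cite[\S2.1]{HH3}, gives
\[
q(y)=\Big(1-\frac1{2\rho}\Big)\|y(0)\|_0^2+\frac1\rho\int_{-\infty}^0e^{\e s}\Big[\big\langle\big(\rho+\tfrac\e2+f'(\Phi_0)\big)y,y\big\rangle+\ip{\phi,y}\Big]ds .
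\]
Since $f'(\Phi_0)\ge-\frac12$, polarization shows that $\ip{Ku,\tilde u}>0$ for all nonzero $u,\tilde u\ge0$. Simplicity follows from the Perron--Frobenius theorem \cite[Thm.~XIII.43]{RS}.

Let $e_1$ be the normalized multiple of $\sech x\tanh x$, so that $\mathsf De_1=\frac38e_1$. Direct integration gives
\[
\|\varphi e_1\|_0^2=\tfrac8{35},\qquad\|(\varphi e_1)_x\|_0^2=\tfrac{104}{105},\qquad\|(e_1)_x\|_0^2=\tfrac75,\qquad\|(e_1)_{xx}\|_0^2=\tfrac{31}7 .
\]
Put $w=\mathsf G\varphi e_1$. Using $e^{-b}\ge1-b$ and $(1+b)^{-1}\le1-b+b^2$ on the Fourier side, we obtain
\[
\|w\|_0^2\ge\frac8{35}\Big(1-\frac{13}{96\rho}\Big),\qquad\|e_1\|_{-1}^2\le1-\frac7{40\rho}+\frac{31}{448\rho^2}\le1-\frac1{10\rho}.
\]
For the control $u=w\mathbf 1_{[-T,0]}$ we have $\ip{y(s),e_1}=\frac83\|w\|_0^2(1-e^{-3(s+T)/8})$ on $[-T,0]$. We also have $\|y\|_1\ge\ip{y,e_1}/\|e_1\|_{-1}$. Letting first $\e\to0$ and then $T\to\infty$, the lower limit of $q(y)/|u|^2$ is therefore at least
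\[
\frac{64}9\,\frac{\|w\|_0^2}{\|e_1\|^2_{-1}}\ge\frac{512}{315}\cdot\frac{83}{96}\cdot\frac{10}9>1.56 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{simple}]
Since $72/49<3/2$, Lemmas \ref{even} and \ref{odd} show that the top eigenspace of $K$ consists of odd controls and has dimension one.
\end{proof}

\end{document}
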